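\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\title{{\bf A short construction of the vertex tensor category structure\\
on a category of Kazhdan--Lusztig}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\pf}{{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ok}{{\mathcal O}_\kappa}
\newcommand{\Ka}{K_{\rm aff}}
\newcommand{\tL}{\tilde L_0}
\newcommand{\vac}{{\bf 1}}

\begin{document}
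\maketitle

\begin{abstract}
We give a short direct proof that the Kazhdan--Lusztig category $\Ok$
of modules for an affine Lie algebra is a vertex tensor category for
every $\kappa\notin\Q_{\geq 0}$. The proof uses neither the
logarithmic tensor category theory nor the theorems of Kazhdan and
Lusztig. Associativity is reduced to a comparison of ranks: a tensor
product of modules that are free over the negative part of the affine
Lie algebra is again free, and the ranks multiply.
\end{abstract}

\section{Introduction}

Let $\hat\fg$ be an affine Lie algebra with dual Coxeter number $h$,
and let $\kappa$ be a complex number outside $\Q_{\geq 0}$. Kazhdan and
Lusztig \cite{KL} introduced a category $\Ok$ of $\hat\fg$-modules of
level $\kappa-h$, gave it a braided tensor structure by means of
coinvariants on the Riemann sphere, and compared it with a category of
modules for a quantum group. For negative rational $\kappa$ this
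category is not semisimple, and $L_0$ need not be diagonalizable on its
objects.

These objects are also modules for a vertex operator algebra. For such
modules Huang and Lepowsky \cite{HL} introduced the finer notion of
vertex tensor category, in which tensor products are indexed by spheres
with tubes. Zhang \cite{Z} obtained this structure on $\Ok$ by checking
the hypotheses of the logarithmic tensor category theory \cite{HLZ},
with the help of a finiteness theorem from \cite{KL}. Huang \cite{H3}
corrected one of these verifications and justified the use of nonreal
weights. He has since proved that the $C_1$-cofinite modules for any
vertex operator algebra form a vertex tensor category \cite{H4}. Both
proofs go through \cite{HLZ}, where the central task is to factor a
given correlation function. One expands the function in a new region as
a series with complex powers and logarithms, proves compatibility and
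grading conditions for the coefficients, and assembles intertwining
operators from them.

In this paper we prove Zhang's theorem without carrying out such a
factorization. We define the tensor product of any number of modules by
a universal property. Composing universal intertwining maps gives
module maps such as
\[
\boxtimes(W_1,W_2,W_3)\longrightarrow W_1\boxtimes(W_2\boxtimes W_3).
\]
One differential equation, for ordinary Laurent series, shows that
these maps are well defined and surjective. If the $W_i$ are free over
$U(\fg\otimes t^{-1}\C[t^{-1}])$, then the source and the target are
free of the same finite rank, so the map is bijective. The general case
follows because both sides are right exact.

This rank argument is, to our knowledge, new as a proof of
associativity. The other ingredients are versions of known ideas, and
we prove them in the form that we need. Lemma \ref{category}, the flat
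connection and the construction of the tensor product by completion are
due to Kazhdan and Lusztig. The freeness statement is close to their
result on tensor products of modules with Weyl filtrations, and to the
dimension bound of Nahm and Miyamoto \cite{N}, \cite{Mi}. Proposition
\ref{jacobi} corresponds to Section 4 of \cite{Z}; see also \cite{FB}.
Proving convergence by a differential equation with a regular singular
point goes back to \cite{TK}, \cite{TUY} and \cite{H2}, and sewing with
an integral grading is used in \cite{G}. The closest earlier work on
the analytic side is that of Moriwaki \cite{Mo}. He proves that gluing
of conformal blocks is compatible with analytic continuation, and he
obtains tensor products from this in the rational case.

Section 2 sets up the category $\Ok$ and intertwining maps. In Section
3 we construct tensor products and prove the freeness statement. In
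Section 4 we sew intertwining maps and prove associativity. In Section
5 we pass to arbitrary local coordinates and deduce the main result,
Theorem \ref{main}. Besides textbook algebra and complex analysis, we
use only the construction of the affine vertex operator algebra and the
basic properties of sewing of spheres. These are stated where they are
needed.

We write $\N$ for the set of nonnegative integers. A superscript $(i)$
means that an operator acts on the $i$th factor of a tensor product.

\section{The category $\Ok$ and intertwining maps}

Let $\fg$ be a finite-dimensional complex semisimple Lie algebra, and
let $(\cdot,\cdot)$ be its Killing form divided by $2h$. Here $h$ is
the dual Coxeter number; the proofs use only that it is a positive
integer. Fix $\kappa\notin\Q_{\geq0}$ and put $\ell=\kappa-h$. A {\em
module} will be a restricted $\hat\fg$-module of level $\ell$. Thus it
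has operators $a(k)$, for $a\in\fg$ and $k\in\Z$, such that
\[
[a(k),b(l)]=[a,b](k+l)+k\ell\,(a,b)\,\delta_{k+l,0},
\]
and each vector is killed by $a(k)$ for large $k$. For $g=\sum
g_k\xi^k\in\C((\xi))$ we put $a(g)=\sum g_ka(k)$.

We recall the following from \cite{FZ} and \cite{LL}. The module $V$
induced from the trivial $\fg[t]$-module $\C\vac$ is a vertex operator
algebra of central charge $c=\ell\dim\fg/\kappa$, and modules are the
same as weak $V$-modules. The vertex operators are determined by
$Y(\vac,x)=1$ and
\begin{equation}\label{normal}
Y(a(-k-1)v,x)=(\partial^{(k)}a_+(x))\,Y(v,x)
+Y(v,x)\,\partial^{(k)}a_-(x),\qquad k\in\N,
\end{equation}
where $a_+(x)=\sum_{l<0}a(l)x^{-l-1}$, $a_-(x)=\sum_{l\geq0}
a(l)x^{-l-1}$ and $\partial^{(k)}=\frac1{k!}(d/dx)^k$. The Virasoro
operators $L_m$ of the conformal vector $\omega$ satisfy
\begin{equation}\label{vir}
[L_m,a(g)]=-a(\xi^{m+1}g').
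\end{equation}
On vectors killed by $t\fg[t]$, the operator $2\kappa L_0$ is the
Casimir operator of $\fg$.

A {\em generalized Weyl module} is a module induced from a
finite-dimensional $\fg[t]$-module on which $t\fg[t]$ acts nilpotently.
The objects of $\Ok$ are the quotients of generalized Weyl modules.

\begin{lemma}\label{category}
A module $W$ is in $\Ok$ if and only if it is a direct sum of
finite-dimensional generalized eigenspaces $W_{[\mu]}$ for $L_0$, with
$\mu$ in a finite union of sets of the form $\mu_0+\N$.
\end{lemma}
\pf A generalized Weyl module has a finite filtration whose quotients
are induced from simple $\fg$-modules. So it has the stated property,
and so do its quotients.

Conversely, suppose that $W$ has this property. In a nonzero
subquotient of $W$, a weight space whose weight has least real part is
killed by $t\fg[t]$, so this weight lies in $\kappa^{-1}\Q_{\geq0}$. A
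set $\mu_0+\N$ contains at most one such number if $\kappa\notin\Q$,
and finitely many if $\kappa\in\Q_{<0}$. Hence $W$ has finite length,
and in particular finitely many homogeneous generators. They generate a
finite-dimensional $\fg[t]$-module on which $t\fg[t]$ acts nilpotently.
\epf

It follows that $\Ok$ is abelian. It also contains, along with $W$, the
contragredient module $W'=\bigoplus W_{[\mu]}^*$, on which $a(k)$ acts
as minus the transpose of $a(-k)$, and $L_0$ as the transpose of $L_0$.

We give each object $W$ the integral grading
\[
W(N)=\bigoplus_{N\leq{\rm Re}\,\mu<N+1}W_{[\mu]},\qquad
\overline W=\prod_{N\in\Z}W(N)=(W')^*,
\]
with projections $\pi_N$ and degree operator $\tL$. The operator $a(k)$
has degree $-k$. Therefore $\nu=L_0-\tL$ is a module endomorphism. It
generates a finite-dimensional algebra $\C[\nu]$, and its eigenvalues
have real parts in $[0,1)$.

Put $\fn=\fg\otimes t^{-1}\C[t^{-1}]$ and $U=U(\fn)$, and let $\fn^N$
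be the span of the $N$-fold products. Every object $W$ is finitely
generated over $U$, so $W(N)\subset\fn W$ for large $N$. We call $W$
{\em free of rank $r$} if $W\cong U^r$ as a $U$-module. Generalized
Weyl modules are free. Hence every object is the cokernel of a module
map between free objects.

\begin{lemma}\label{rank}
A surjective $U$-linear map $U^r\to U^r$ is injective. A free object of
$\Ok$ has a $U$-basis consisting of homogeneous vectors.
\end{lemma}
\pf The kernel $J$ is a direct summand, and counting dimensions modulo
$\fn$ gives $J=\fn J$. So $J\subset\bigcap_N\fn^NU^r=0$. Homogeneous
vectors lifting a basis of $W/\fn W$ generate $W$ over $U$, by
induction on the degree. If $W$ is free, they form a basis by the first
assertion. \epf

For $n\in\N$, let $\Ka(n)$ be the set of tuples $P=(p_1,\dots,p_n)$ of
maps
\[
p_i(\xi)=z_i+s_i\xi,\qquad s_i\in\C^\times,
\]
with distinct $z_i\in\C$. We also put $p_0(\xi)=1/\xi$ and
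$z_0=\infty$. We regard $P$ as a sphere with punctures $z_i$ and local
coordinates $p_i^{-1}$. For example, $P(z)=(z+\xi,\xi)$. The algebra
$R_P=\C[t,(t-z_1)^{-1},\dots,(t-z_n)^{-1}]$ has a basis consisting of
$1$ and the functions
\[
f_{0,k}=t^k,\qquad f_{i,k}=s_i^k(t-z_i)^{-k}
\qquad(1\leq i\leq n,\ k\geq1).
\]

Let $W_1,\dots,W_n$ and $X$ be objects of $\Ok$, and put
$W=W_1\otimes\cdots\otimes W_n$. For $a\in\fg$ and $f\in R_P$, let
\[
a[f]=\sum_{i=1}^na(f\circ p_i)^{(i)}
\]
act on $W$. Let $a(f)=\sum f_ka(k)$ act on $\overline X$, where $\sum
f_kt^k$ is the expansion of $f$ at $\infty$.

\begin{defi}{\rm
A {\em $P$-intertwining map} is a linear map $F:W\to\overline X$ such
that
\begin{equation}\label{ward}
F(a[f]w)=a(f)F(w)\qquad(a\in\fg,\ f\in R_P,\ w\in W).
\end{equation}
}\end{defi}

We also regard $F$ as a functional on $Z=X'\otimes W$, with $X'$ as the
$0$th factor. Then (\ref{ward}) says that $F$ vanishes on the images of
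the operators
\[
a\{f\}=\sum_{i=0}^na(f\circ p_i)^{(i)}.
\]
Let $S_0$ be the algebra of functions on $\Ka(n)$ generated by the
$z_i$, the $s_i$ and the $s_i/(z_i-z_j)$, for $1\leq i,j\leq n$ and
$j\neq i$.

\begin{lemma}\label{reduce}
There is a finite-dimensional subspace $E\subset Z$ such that
\[
S_0\otimes Z=S_0\otimes E+\sum_{a,i,k}a\{f_{i,k}\}(S_0\otimes Z).
\]
\end{lemma}
\pf We have $f_{i,k}\circ p_i=\xi^{-k}$, and $f_{i,k}\circ p_j\in
S_0[[\xi]]$ for $j\neq i$. Thus $a\{f_{i,k}\}$ is the sum of
$a(-k)^{(i)}$ and terms that do not raise the total degree. A
homogeneous element of $Z$ of sufficiently large degree is a sum of
homogeneous elements $a(-k)^{(i)}y$ of that degree. Replacing each of
them by $a(-k)^{(i)}y-a\{f_{i,k}\}y$ lowers the degree. So we may take
for $E$ the span of the elements of degree below a suitable bound.
\epf

Next we show that (\ref{ward}) implies the full Jacobi identity.

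\begin{propo}\label{jacobi}
Let $F$ be a $P$-intertwining map. If all $s_i=1$, then for $v\in V$
and $f\in R_P$,
\begin{equation}\label{jac}
\res_tf(t)Y(v,t)F(w)=\sum_{i=1}^n
F\big(\res_\xi f(z_i+\xi)Y(v,\xi)^{(i)}w\big),
\end{equation}
where $f$ is expanded at $\infty$ on the left. For arbitrary $s_i$,
\begin{equation}\label{L}
L_{-1}F=F\sum_{i=1}^ns_i^{-1}L_{-1}^{(i)},\qquad L_0F=FD_P,\qquad
\mbox{where }D_P=\sum_{i=1}^n
\big(L_0^{(i)}+z_is_i^{-1}L_{-1}^{(i)}\big).
\end{equation}
\end{propo}
\pf Suppose that all $s_i=1$. For $i\geq1$ let
$Y_i(v)=Y(v,t-z_i)^{(i)}$, and let $Y_0(v)$ be the transpose of
$Y(v,t)$, acting on the factor $X'$. Let $\iota_i$ denote Laurent
expansion at $z_i$. By the residue theorem, (\ref{jac}) follows if we
find a linear map $\phi_v:Z\to R_P$ such that
\[
F(Y_i(v)y)=\iota_i\phi_v(y)\qquad(y\in Z,\ 0\leq i\leq n).
\]
For $v=\vac$ we take $\phi_v=F$.

Write $Y_i(a(-1)\vac)=a_i^{\rm s}+a_i^{\rm r}$. The singular part
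$a_i^{\rm s}$ consists of the negative powers of $t-z_i$ if $i\geq1$,
and of the nonnegative powers of $t$ if $i=0$. It maps $Z$ into
$R_P\otimes Z$. We claim that
\begin{equation}\label{regular}
F(a_i^{\rm r}y)=\iota_i\sum_{j\neq i}F(a_j^{\rm s}y).
\end{equation}
Let $\epsilon_i$ be the difference of the two sides. It lies in
$\C[[t-z_i]]$ for $i\geq1$ and in $t^{-1}\C[[t^{-1}]]$ for $i=0$, and
it equals $F(Y_i(a(-1)\vac)y)-\iota_i\sum_{j=0}^nF(a_j^{\rm s}y)$.
Hence (\ref{ward}) and the residue theorem give $\res
f\epsilon_0=\sum_{i\geq1}\res f\epsilon_i$ for $f\in R_P$, where $\res$
takes the coefficient of $t^{-1}$ or of $(t-z_i)^{-1}$. Taking
$f=(t-z_i)^{-k-1}$ and $f=t^k$ for $k\in\N$, we see that all
$\epsilon_i$ vanish.

Now suppose that $\phi_v$ exists, and extend it $R_P$-linearly. By
(\ref{normal}), for every $i$ including $i=0$,
\[
Y_i(a(-k-1)v)=(\partial^{(k)}a_i^{\rm r})\,Y_i(v)
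+Y_i(v)\,\partial^{(k)}a_i^{\rm s}.
\]
Apply $F$ and use the $k$th derivative of (\ref{regular}) on the first
term. Since $a_j^{\rm s}$ commutes with $Y_i(v)$ for $j\neq i$, we may
take
\[
\phi_{a(-k-1)v}(y)=\sum_{j=0}^n
\phi_v\big((\partial^{(k)}a_j^{\rm s})y\big).
\]
By induction and linearity, $\phi_v$ exists for all $v$.

Taking $v=\omega$ and $f=1,t$ in (\ref{jac}) gives (\ref{L}) when all
$s_i=1$. In general, apply this to $F\circ\bigotimes_is_i^{-\tL}$,
which is an intertwining map for $(z_1+\xi,\dots,z_n+\xi)$. \epf

\begin{rema}\label{compare}{\rm
For $P=P(z)$ and $f=t^k(t-z)^l$, formula (\ref{jac}) is the component
form of the Jacobi identity that defines $P(z)$-intertwining maps in
\cite{HLZ}. Its case $v=a(-1)\vac$ is (\ref{ward}), so the two notions
agree. Note also that the proof did not use that the grading of $X$
comes from $L_0$. It applies to any grading that is bounded below, has
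finite-dimensional pieces, and gives $a(k)$ degree $-k$.}
\end{rema}

\section{Parallel transport and tensor products}

A family $F_P$ of $P$-intertwining maps is called {\em flat} if each
$F_P(y)$ is holomorphic in $P$ and
\begin{equation}\label{flat}
dF_P=F_P\,\Omega,\qquad
\Omega=\sum_{i=1}^ns_i^{-1}\big(L_{-1}^{(i)}dz_i+L_0^{(i)}ds_i\big).
\end{equation}

\begin{propo}\label{local}
Every $P$-intertwining map extends uniquely to a flat family along any
path in $\Ka(n)$ starting at $P$. The result depends only on the
homotopy class of the path, and is natural in $W_1,\dots,W_n$ and $X$.
\end{propo}
\pf Let $S=\C[z_i,s_i^{\pm1},(z_i-z_j)^{-1}]$ be the coordinate ring of
$\Ka(n)$. Let $\mathcal N$ be the quotient of $S\otimes Z$ by the
images of all $a\{f\}$ with $f\in S[t,(t-z_1)^{-1},\dots,
(t-z_n)^{-1}]$. The dual of its fiber at $P$ is the space of
$P$-intertwining maps, and $\mathcal N$ is finitely generated by Lemma
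\ref{reduce}.

The connection $\nabla=d+\Omega$ on $S\otimes Z$ is flat because
$[L_0,L_{-1}]=L_{-1}$. For $\partial=\partial/\partial z_i$ or
$\partial/\partial s_i$, the chain rule and (\ref{vir}) give
$[\nabla_\partial,a\{f\}]=a\{\partial f\}$. So $\nabla$ descends to
$\mathcal N$. A coherent sheaf with a flat connection on a smooth
complex variety is locally free (\cite{HTT}, Theorem 1.4.10). The flat
families are the horizontal sections of the dual vector bundle. \epf

\begin{theo}\label{product}
Let $P\in\Ka(n)$ and let $W_1,\dots,W_n$ be objects of $\Ok$.
\begin{itemize}
\item[(a)] There are an object $T=\boxtimes_P(W_1,\dots,W_n)$ of $\Ok$
and a $P$-intertwining map $G:W\to\overline T$ such that every
$P$-intertwining map $W\to\overline X$ equals $\overline\eta\,G$ for a
unique module map $\eta:T\to X$.
\item[(b)] The functor $\boxtimes_P$ is right exact in each variable.
\item[(c)] If each $W_i$ is free of rank $r_i$, then $T$ is free of
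rank $r_1\cdots r_n$.
\end{itemize}
\end{theo}
\pf If $n=0$, an intertwining map is a vector of $\overline X$ killed
by $\fg[t]$. It is killed by $L_0$, so it lies in $X$. Hence we may
take $T=V$ and $G(1)=\vac$, and $V$ is free of rank $1$.

Let $n\geq1$. Since $\Ka(n)$ is connected, Proposition \ref{local}
allows us to assume that $z_1=0$ and all $s_i=1$. Then
$\C[t,t^{-1}]\subset R_P$. On $W$ we have
\begin{equation}\label{bracket}
\big[a[f],b[g]\big]=[a,b][fg]+\ell\,(a,b)\sum_{i=1}^n\res_{z_i}g\,df,
\qquad \big[D_P,a[f]\big]=-a[tf'].
\end{equation}
The sum of residues is the coefficient of $t^{-1}$ in the expansion of
$f'g$ at $\infty$. Thus the operators $a[t^k]$ satisfy the relations of
$\hat\fg$ at level $\ell$, and the Lie algebra
\[
\fn_P=\fg\otimes\{f\in R_P\mid f(\infty)=0\}\supset\fn
\]
acts on $W$. Put $W^N=\fn_P^NW$, with $W^N=W$ for $N\leq0$.

If $f=O(t^{-N})$ at $\infty$, with $N\geq1$, then $f=t^{-1}\cdots
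t^{-1}\cdot(t^{N-1}f)$ is a product of $N$ elements of $R_P$ vanishing
at $\infty$. As $\fg=[\fg,\fg]$, it follows that
\begin{equation}\label{deep}
a\otimes f\in\fn_P^N\quad\mbox{in }U(\fn_P).
\end{equation}
By (\ref{bracket}) and induction on $N$, we also have $D_PW^N\subset
W^N$, and $a[f]W^N\subset W^{N-k}$ if $f=O(t^k)$ with $k\geq0$.

(a) The argument of Lemma \ref{reduce} shows that $W/W^1$ is finite
dimensional. By (\ref{deep}), the map
\begin{equation}\label{onto}
\fg^{\otimes N}\otimes W/W^1\to W^N/W^{N+1},\qquad
a_1\otimes\cdots\otimes a_N\otimes w\mapsto
a_1[t^{-1}]\cdots a_N[t^{-1}]w,
\end{equation}
is onto. It carries $N+D_P$ to $D_P$. So each $W/W^N$ is finite
dimensional, and its generalized $\mu$-eigenspace for $D_P$ is
independent of $N$ when $N$ is large, depending on $\mu$. Call this
space $T_\mu$. It vanishes outside a finite union of sets $\mu_0+\N$,
and
\[
\varprojlim W/W^N=\prod_\mu T_\mu.
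\]
The operators $a[f]$ extend continuously to this limit, and $a[t^k]$
maps $T_\mu$ to $T_{\mu-k}$. Hence $T=\bigoplus T_\mu$ is a module.

The canonical map $G:W\to\prod T_\mu$ has dense image. It satisfies
(\ref{ward}), because by (\ref{deep}) the operator $a[f]$ is the limit
of the operators given by the partial sums of the expansion of $f$ at
$\infty$. Proposition \ref{jacobi} and Remark \ref{compare} give
$L_0G=GD_P$, so $L_0=D_P$ on $T$. By Lemma \ref{category}, $T$ is in
$\Ok$.

Let $F:W\to\overline X$ be a $P$-intertwining map. If the degrees of
$X$ are at least $N_0$, then $F(W^N)$ has components only in degrees at
least $N_0+N$. So $F$ extends continuously to $\prod T_\mu$. The
extension commutes with the $a(k)$, and it maps $T_\mu$ into
$X_{[\mu]}$ by (\ref{L}). Its restriction to $T$ is the required
$\eta$, which is unique by density.

(b) An intertwining map that vanishes on a submodule in one variable
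descends to the quotient. Thus ${\rm Hom}(\boxtimes_P(\cdots),X)$ takes
cokernels in each variable to kernels, for every $X$.

(c) Choose homogeneous $U$-bases of the $W_i$ and form their
$r=r_1\cdots r_n$ tensor products. The elements $a\otimes f_{i,k}$,
with $i\geq1$ and $a$ in a basis of $\fg$, form a basis of $\fn_P$.
Moreover, $a[f_{i,k}]$ is $a(-k)^{(i)}$ plus terms that do not raise
the degree. So an ordered monomial in the $a[f_{i,k}]$, applied to one
of the $r$ vectors, equals the same monomial in the $a(-k)^{(i)}$
applied to that vector, plus terms of lower degree. By the
Poincar\'e--Birkhoff--Witt theorem, $W$ is a free $U(\fn_P)$-module of
rank $r$.

The natural map $U/\fn^NU\to U(\fn_P)/\fn_P^NU(\fn_P)$ is onto by
(\ref{deep}). It is injective because expanding functions at $\infty$
modulo $t^{-N}$ defines a left inverse. Therefore
\[
\dim W/W^N=r\dim U/\fn^NU.
\]
Choose $r$ vectors, each in some $T_\mu$, that map to a basis of
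$W/W^1$. They define a graded $U$-linear map $\beta:U^r\to T$. The
induced maps $(U/\fn^NU)^r\to W/W^N$ are onto by (\ref{onto}), and
hence bijective. Since $\bigcap_N\fn^NU=0$, the map $\beta$ is
injective. Since each $T_\mu$ embeds in some $W/W^N$, it is surjective.
\epf

By Remark \ref{compare}, $\boxtimes_{P(z)}$ is the $P(z)$-tensor
product of \cite{HLZ}. For $I=(\xi)\in\Ka(1)$, the $I$-intertwining
maps are the module maps, by (\ref{L}). So we take $\boxtimes_I$ to be
the identity functor.

Reordering the punctures along with the modules does not change
(\ref{ward}), and this gives {\em permutation isomorphisms}. A path in
$\Ka(n)$ from $P_0$ to $P_1$ gives a {\em parallel transport
isomorphism} $\boxtimes_{P_0}\to\boxtimes_{P_1}$, by Proposition
\ref{local} and the Yoneda lemma.

\section{Sewing and the substitution isomorphisms}

Let $P\in\Ka(n)$ and $P'=(p'_1,\dots,p'_m)\in\Ka(m)$, where
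$p'_j(\xi)=z'_j+s'_j\xi$. We say that $P'$ can be {\em sewn} to the
$i$th tube of $P$ if, for some $r>0$, neither the disc $p_i(\{|\xi|\leq
r\})$ in $P$ nor the disc $\{|t|\geq r\}$ in $P'$ contains a puncture
other than its center. Equivalently, $|s_iz'_j|<|z_k-z_i|$ for all
$j\geq1$ and all $k\neq0,i$. The result of the sewing is
\[
P\circ_iP'=(p_1,\dots,p_{i-1},\,p_i\circ p'_1,\dots,p_i\circ p'_m,\,
p_{i+1},\dots,p_n).
\]
In this case there is $\rho>1$ such that $qP'=(qp'_1,\dots,qp'_m)$ can
also be sewn to the $i$th tube whenever $0<|q|<\rho$.

Let $F$ be a $P$-intertwining map whose $i$th module is $T$, an
arbitrary object of $\Ok$. We regard $F$ as a functional on $A\otimes
T$, where $A$ is the tensor product of $X'$ and the other modules. Let
$G:B\to\overline T$ be a $P'$-intertwining map, where
$B=B_1\otimes\cdots\otimes B_m$. For $y\in A$ and $b\in B$, put
\begin{equation}\label{sew}
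\Phi_q(y\otimes b)=F\big(y\otimes q^{\tL}G(b)\big)
=\sum_NF\big(y\otimes\pi_NG(b)\big)q^N\in\C((q)).
\end{equation}
For $\eta\in\C[\nu]\subset{\rm End}\,T$, let $\Phi_q^\eta$ be the same
series with $\eta G$ in place of $G$.

\begin{propo}\label{converge}
The series (\ref{sew}) converges absolutely for $0<|q|<\rho$, and its
sum is a $(P\circ_iqP')$-intertwining map. If $P$, $P'$, $F$ and $G$
depend continuously on a parameter, the convergence is locally uniform.
If $F$ and $G$ vary in flat families, then so does $F\circ_iG:=\Phi_1$.
\end{propo}
\pf Evaluate the generators of $S_0$ at $P\circ_iqP'$. The resulting
functions of $q$ are holomorphic on the whole disc $|q|<\rho$. Indeed,
the only denominators that vanish at $q=0$ are differences of two
punctures coming from $P'$, and for these the ratio
$qs_is'_j/(qs_iz'_j-qs_iz'_k)$ is constant. We expand these functions
in Taylor series and extend $\Phi_q$ linearly over $\C[[q]]$.

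We first check that $\Phi_q\circ a\{f\}=0$, as a formal series, for the
basis functions $f$ of the sewn sphere. We use
$q^{\tL}a(l)=q^{-l}a(l)q^{\tL}$. There are two kinds of $f$.
\begin{itemize}
\item The function $f$ lies in $R_P$ and is regular at $z_i$, say
$f\circ p_i=\sum_{l\geq0}\alpha_l\xi^l$. It acts on $B$ by
$\sum\alpha_lq^la[t^l]$, and
\[
q^{\tL}G\Big(\sum_l\alpha_lq^la[t^l]b\Big)
=a(f\circ p_i)\,q^{\tL}G(b).
\]
Now apply the relation $F\circ a\{f\}=0$ to each coefficient.
\item We have $f(t)=g(q^{-1}p_i^{-1}(t))$, where $g\in R_{P'}$ has an
expansion $\sum_{l\geq1}\alpha_lt^{-l}$ at $\infty$. It acts on $B$ by
$a[g]$, and
\[
q^{\tL}G(a[g]b)=\sum_l\alpha_lq^la(-l)\,q^{\tL}G(b).
\]
Near the punctures of $P$ other than $z_i$, the Taylor expansion of $f$
in $q$ is $\sum\alpha_lq^lf_{i,l}$. Now apply the relations $F\circ
a\{f_{i,l}\}=0$.
\end{itemize}

Let $E\subset A\otimes B$ be given by Lemma \ref{reduce}. Let $\phi(q)$
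be the vector with entries $\Phi^\eta_q(e)$, where $e$ and $\eta$ run
through bases of $E$ and $\C[\nu]$. By what we have just shown, every
$\Phi_q^\eta(y\otimes b)$ is a linear combination of these entries with
coefficients holomorphic on $|q|<\rho$. Since $\tL=L_0-\nu$, formula
(\ref{L}) gives
\[
q\frac d{dq}\Phi^\eta_q(y\otimes b)
=\Phi^\eta_q(y\otimes D_{P'}b)-\Phi^{\nu\eta}_q(y\otimes b).
\]
Hence $q\,d\phi/dq=\Gamma(q)\phi$, for a matrix
$\Gamma(q)=\sum_{l\geq0}\Gamma_lq^l$ holomorphic on $|q|<\rho$.

Write $\phi=\sum\phi_Nq^N$. Fix $r<\rho$, choose $C$ with
$\|\Gamma_l\|\leq Cr^{-l}$, and put $u_N=r^N\|\phi_N\|$. The recursion
$(N-\Gamma_0)\phi_N=\sum_{l\geq1}\Gamma_l\phi_{N-l}$ gives
\[
(N-C)u_N\leq C\sum_{M<N}u_M\qquad(N>C).
\]
So $u_N$ grows at most polynomially, and the series converge absolutely
for $0<|q|<r$. In a continuous family, $C$ and the finitely many
initial terms are locally bounded, so the convergence is locally
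uniform. The formal relations $\Phi_q\circ a\{f\}=0$ now hold for the
sums.

Finally, let $F$ and $G$ be flat. We may differentiate $\Phi_1$ term by
term. The new punctures are $z_i+s_iz'_j$, with scales $s_is'_j$. Their
contribution to the form $\Omega$ of the sewn sphere is
\[
s_i^{-1}\Big(dz_i\sum_j(s'_j)^{-1}L_{-1}^{(j)}+ds_i\,D_{P'}\Big)
+\Omega',
\]
where $\Omega'$ is the form (\ref{flat}) for $P'$. By (\ref{L}), $G$
carries the first summand to $s_i^{-1}(L_{-1}dz_i+L_0ds_i)$ on $T$,
which is the $i$th term in the equation for $F$. The second summand
accounts for $dG$. Thus $F\circ_iG$ satisfies (\ref{flat}). \epf

The projections onto the generalized eigenspaces of $\nu$ lie in
$\C[\nu]$. So $F\circ_iG$ is also absolutely convergent as a sum over
the weights of $T$, which is how products and iterates are defined in
\cite{HLZ}.

\begin{lemma}\label{cancel}
Suppose that the vectors $\pi_NG(b)$ generate the module $T$. If
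$F\circ_iG=0$, then $F=0$.
\end{lemma}
\pf Let $q$ range over the universal cover of the punctured disc
$0<|q|<\rho$. The maps $F\circ(q^{L_0})^{(i)}$ form a flat family for
the spheres obtained from $P$ by replacing $s_i$ with $qs_i$. Sewing
them to $G$ gives the flat family $\Phi_q^{\eta}$, with $\eta=q^\nu$.
This family vanishes at $q=1$, hence everywhere.

Changing the branch of $\log q$ multiplies $q^\nu$ by an arbitrary
integral power of $\theta=e^{2\pi\sqrt{-1}\,\nu}$. No two eigenvalues
of $\nu$ differ by a nonzero integer, so $q^{-\nu}$ is a polynomial in
$\theta$. Therefore $\Phi_q=0$ for all $q$, and $F(y\otimes\pi_NG(b))=0$
for all $y$, $b$ and $N$.

The vectors $v\in T$ with $F(A\otimes v)=0$ form a submodule, by the
relations $F\circ a\{f\}=0$ for $f=(t-z_i)^k$, $k\in\Z$. This submodule
contains a generating set, so $F=0$. \epf

Now take $T=\boxtimes_{P'}(B_1,\dots,B_m)$, and let $G$ and $F$ be the
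universal intertwining maps. By Theorem \ref{product}(a), the map
$F\circ_iG$ induces a natural module map
\begin{equation}\label{sigma}
\sigma_{P,P'}:\ \boxtimes_{P\circ_iP'}(W_1,\dots,B_1,\dots,B_m,\dots,W_n)
\longrightarrow
\boxtimes_P\big(W_1,\dots,\boxtimes_{P'}(B_1,\dots,B_m),\dots,W_n\big).
\end{equation}
The following is the main step of the paper.

\begin{theo}\label{subst}
The map $\sigma_{P,P'}$ is an isomorphism.
\end{theo}
\pf Let $\eta$ be the projection onto its cokernel. Then
$(\overline\eta F)\circ_iG=0$. The components of the universal map $G$
generate $T$, so $\overline\eta F=0$ by Lemma \ref{cancel}. As $F$ is
universal, $\eta=0$. Thus $\sigma_{P,P'}$ is surjective.

Suppose that all the given modules are free. By Theorem
\ref{product}(c), both sides of (\ref{sigma}) are free, and the rank of
each is the product of the ranks of the given modules. By Lemma
\ref{rank}, $\sigma_{P,P'}$ is bijective.

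Both sides are right exact in each variable, and every object is the
cokernel of a map between free objects. The general case follows from
the five lemma, one variable at a time. \epf

It remains to compare two orders of sewing. Let $H$ be a
$P''$-intertwining map. We say that several sewings can be performed
{\em simultaneously} if the discs used for them can be chosen pairwise
disjoint.

\begin{propo}\label{assoc}
If the two sewings involved can be performed simultaneously, then
\begin{align*}
(F\circ_iG)\circ_{i+j-1}H&=F\circ_i(G\circ_jH),\\
(F\circ_iG)\circ_{k+m-1}H&=(F\circ_kH)\circ_iG\qquad(i<k).
\end{align*}
\end{propo}
\pf In each identity, the two sides evaluated at a vector are the two
iterated sums of one double series $\sum u_{N,N'}$. Here $N$ and $N'$
are the degrees of the outputs of $G$ and $H$, and both are bounded
below. We show that this series converges absolutely.

Let $q'$ run over a circle of radius $r'$ slightly greater than $1$.
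Sew $H$ first, with parameter $q'$, as in (\ref{sew}). This gives a
continuous family of intertwining maps. Because the discs are disjoint,
the remaining sewing is possible for all these $q'$. By Proposition
\ref{converge} and compactness, there are $C$ and $r>1$ such that
\[
\Big|\sum_{N'}u_{N,N'}\,q'^{\,N'}\Big|\leq Cr^{-N}\qquad(|q'|=r').
\]
Cauchy's estimate gives $|u_{N,N'}|\leq Cr^{-N}(r')^{-N'}$. \epf

\begin{rema}{\rm
In fact these identities hold whenever both sides are defined. Rescale
the tubes receiving $P'$ and $P''$ by factors $q,q'\in(0,1]$, and
extend the maps to flat families. In the first identity both sides stay
defined as $q'$ decreases, because discs are convex, and for small $q'$
the sewings are simultaneous.

In the second identity, let $x$ and $x'$ be punctures coming from $P'$
and $P''$. Since $|x-z_i|<|x'-z_i|$ and $|x'-z_k|<|x-z_k|$, the
triangle inequality shows that the segments $[z_i,x]$ and $[z_k,x']$
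are disjoint. So the punctures remain distinct on the whole square
$(0,1]^2$. Each side is defined along a path in the square that leads
to small $(q,q')$: first decrease the parameter of the sewing performed
last. Hence both sides are values of one flat family on the square.}
\end{rema}

\section{Vertex tensor category structure on $\Ok$}

We recall from \cite{H1} the moduli space $K(n)$ of spheres with
punctures $z_0,\dots,z_n$ and analytic local coordinates vanishing at
them. Let $p_i$ be the inverse of the $i$th local coordinate. Each
$Q\in K(n)$ has a unique representative on $\C\cup\{\infty\}$ with
\[
p_0(\xi)=\xi^{-1}+O(\xi),\qquad
p_i(\xi)=z_i+s_i\xi+O(\xi^2)\quad(i\geq1).
\]
Thus $\Ka(n)\subset K(n)$, and dropping the $O$-terms gives a
retraction $Q\mapsto\bar Q$ onto $\Ka(n)$.

A sphere $Q'$ can be sewn to the $i$th tube of $Q$ if, for some $r$,
the maps $p_i$ and $p'_0$ extend to embeddings of the discs $|\xi|\leq
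r$ and $|\xi|\leq1/r$ whose images contain no further punctures. One
obtains $Q\circ_iQ'$ by removing these discs and gluing $p_i(\xi)$ to
$p'_0(1/\xi)$. An iterated sewing is understood to exist when the discs
can be chosen pairwise disjoint. A family of sewings is continuous if,
locally, the radii can be kept fixed and the coordinate maps vary
continuously. The only facts we need from \cite{H1} are that sewing is
associative and continuous, and that it lifts, along with permutations,
to the determinant line bundles $\tilde K^c(n)\to K(n)$.

The notion of vertex tensor category of central charge $c$ (\cite{HL},
Definition 4.1) is phrased in terms of bifunctors. It is convenient to
construct functors of any number of variables at once, as follows:
\begin{itemize}
\item[(1)] a functor $\boxtimes_Q$ of $n$ variables for each
$Q\in\tilde K^c(n)$ and $n\in\N$, with the identity sphere giving the
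identity functor;
\item[(2)] natural parallel transport isomorphisms, which depend only
on the homotopy class of a path and respect composition of paths;
\item[(3)] natural permutation isomorphisms, which respect composition
of permutations;
\item[(4)] natural substitution isomorphisms
$\sigma_{Q,Q'}:\boxtimes_{Q\circ_iQ'}\to
\boxtimes_Q\circ_i\boxtimes_{Q'}$, which are identities when $Q$ or
$Q'$ is the identity sphere.
\end{itemize}
We call these data {\em coherent} if the isomorphisms in (2), (3) and
(4) commute with one another, and if for every iterated sewing of three
spheres the two composites of substitution isomorphisms are equal.

Coherent data give a vertex tensor category. The tensor product
bifunctors are the case $n=2$, and the unit object is the case $n=0$.
When $Q_1\circ_2Q_2=Q_3\circ_1Q_4$, the associativity isomorphism is
$\sigma_{Q_3,Q_4}\sigma_{Q_1,Q_2}^{-1}$. The commutativity isomorphisms
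come from (3), and the unit isomorphisms from (4) with $Q'\in\tilde
K^c(0)$. The coherence diagrams commute for the following reason. By
(4), each composite functor is identified with the functor of the sewn
sphere, independently of the order of the sewings. Under these
identifications the associativity isomorphisms become identities, and
the commutativity and parallel transport isomorphisms become those of
the sewn sphere.

\begin{propo}\label{coherent}
The functors and isomorphisms of Sections 3 and 4 extend to coherent
data (1)--(4) on $\Ok$.
\end{propo}
\pf On $\Ka$ the data are coherent. Indeed, by the universal property
each required identity is an identity between intertwining maps.
Compatibility of $\sigma$ with parallel transport is the last assertion
of Proposition \ref{converge}, and the condition on three spheres is
Proposition \ref{assoc}. The remaining conditions are immediate from
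the definitions.

For $Q\in K(n)$ put $\boxtimes_Q=\boxtimes_{\bar Q}$, and pull back the
parallel transport and permutation isomorphisms by the retraction. To
extend $\sigma$, we deform a compact continuous family of sewings, of
two or three spheres, in two steps. First, at each tube that receives a
sphere, replace $p_i(\xi)$ by $p_i(q\xi)$, with $q$ decreasing from $1$
to a small $\varepsilon>0$. This only shrinks the discs. Second,
replace all the coordinate maps by
\[
\tau p_0(\tau\xi),\qquad z_k+\tau^{-1}\big(p_k(\tau\xi)-z_k\big)
\quad(k\geq1),
\]
with $\tau$ decreasing from $1$ to $0$. In the second step we may take
$r=\varepsilon^{-1/2}$ for every sewing. The discs then have radius
$\varepsilon^{1/2}$ in the coordinates before rescaling. By
compactness, if $\varepsilon$ is small they are embedded, disjoint and
free of other punctures for all $\tau$. The deformation ends in $\Ka$,
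and members of the family that start in $\Ka$ stay there.

It follows that every sewable pair or triple can be joined, through
sewable ones, to one in $\Ka$. It also follows that a path of sewable
pairs with endpoints in $\Ka$ is homotopic, with fixed endpoints, to a
path of sewable pairs in $\Ka$.

Define $\sigma_{Q,Q'}$ by joining $(Q,Q')$ to a sewable pair $(P,P')$
in $\Ka$ and conjugating $\sigma_{P,P'}$ by parallel transport. Since
$\sigma$ commutes with parallel transport on $\Ka$, the preceding
paragraph shows that the choice of path is irrelevant. By construction,
the extended $\sigma$ commutes with parallel transport. Each remaining
condition therefore holds along a whole path if it holds at one point,
and so it follows from the same condition on $\Ka$. (For the conditions
on the identity sphere, deform only the other sphere, by the second
step.) Finally, pull all the data back along $\tilde K^c\to K$. \epf

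\begin{rema}{\rm
The functor $\boxtimes_Q$ has the expected universal property for every
$Q\in K(n)$. Define $Q$-intertwining maps by the relations $F\circ
a\{f\}=0$, using the maps $p_i$ of $Q$. Write $p_i=\bar p_i\circ u_i$,
where $\bar p_i$ belongs to $\bar Q$ and $u_i(\xi)=\xi+O(\xi^2)$. By
(\ref{vir}), there are operators
$\Lambda_i=\exp(\sum_{k>0}\lambda_{i,k}L_k)$ with $\Lambda_i\,a(g\circ
u_i)\,\Lambda_i^{-1}=a(g)$. Composition with
$\Lambda_0\otimes\cdots\otimes\Lambda_n$ is a natural bijection from
$\bar Q$-intertwining maps to $Q$-intertwining maps.}
\end{rema}

We write $w_1\boxtimes_{P(z)}w_2$ for the image of $w_1\otimes w_2$
under the universal $P(z)$-intertwining map. We can now prove the main
result.

\begin{theo}\label{main}
For every $\kappa\notin\Q_{\geq0}$, the category $\Ok$ is naturally a
vertex tensor category of central charge $c$ with unit object $V$. The
bifunctor attached to any element of $\tilde K^c(2)$ over $P(z)$ is the
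$P(z)$-tensor product. For $|z_1|>|z_2|>|z_1-z_2|>0$, the associativity
isomorphism is the unique module map whose extension to the completions
satisfies
\[
w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\mapsto
(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3.
\]
In particular, $\Ok$ is a braided tensor category with tensor product
$\boxtimes=\boxtimes_{P(1)}$.
\end{theo}
\pf The first two assertions follow from Proposition \ref{coherent} and
Remark \ref{compare}. For the third, note that
\[
P(z_1)\circ_2P(z_2)=(z_1+\xi,\,z_2+\xi,\,\xi)=P(z_2)\circ_1P(z_1-z_2).
\]
The two displayed triple products are the images, under the two
substitution isomorphisms, of the universal intertwining map for this
sphere. This gives both the formula and the uniqueness.

For the last assertion, let $K_+(n)\subset\Ka(n)$ be the convex set
where the $z_i$ and $s_i$ are real, $z_1>\cdots>z_n$ and $s_i>0$.
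Parallel transport within $K_+(n)$ identifies all its functors with a
single functor $\boxtimes^n$, and $\boxtimes^2=\boxtimes$,
$\boxtimes^0=V$. The sewable pairs in $K_+(n)\times K_+(m)$ form a
path-connected set, as one sees by shrinking $s_i$, and sewing maps
this set into $K_+(n+m-1)$. So $\sigma$ gives well-defined isomorphisms
\[
\boxtimes^{n+m-1}\to\boxtimes^n\circ_i\boxtimes^m,
\]
and they are associative by Proposition \ref{assoc}. Hence every
bracketing of $W_1,\dots,W_n$, with any copies of $V$ inserted, is
canonically identified with $\boxtimes^n(W_1,\dots,W_n)$. The
associativity and unit constraints are the resulting isomorphisms
between bracketings, so the pentagon and the triangle commute.

The braiding is parallel transport along the clockwise half-turn from
$(1+\xi,\xi)$ to $(\xi,1+\xi)$, followed by the permutation
isomorphism. Since $\sigma$ commutes with parallel transport and
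permutations, each braiding in a hexagon becomes, on $\boxtimes^3$,
transport along the corresponding braid followed by a permutation. The
hexagons commute because the braid that takes one point past two others
is the product of two elementary braids. \epf

\end{document}
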